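\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\A{\mathscr A}
\def\C{\mathscr C}
\def\op{\mathrm{op}}

\begin{document}

\title[Affine Poset Cyclohedra and Comparability Graphs]{Affine Poset Cyclohedra and Their Comparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin attached a simple polytope, the affine poset cyclohedron, to every affine poset. We prove that its $f$-vector is determined by the periodic comparability graph of the poset, which answers a question of Nguyen and Sack. The proof has two parts:
\begin{itemize}
\item a decomposition of periodic tubings shows that flips preserve the $f$-vector;
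\item a coloring without rainbow triangles shows that finitely many flips connect any two affine posets with the same periodic comparability graph.
\end{itemize}
We also prove that a poset associahedron is flag exactly when the comparability graph has no induced cycle of length at least five, and that this condition is sufficient in the affine case. By Choi's theorem on flag spheres, all these polytopes are $\gamma$-positive.
\end{abstract}

\maketitle

\section{Introduction}

Poset associahedra and affine poset cyclohedra were introduced by Galashin~\cite{Galashin}. They include the classical associahedra, cyclohedra and permutohedra, and Mantovani, Padrol and Pilaud~\cite{MPP} later described both families as acyclonestohedra.

The {\em comparability graph} $G(P)$ of a poset $P$ has vertex set $P$, with an edge between any two distinct comparable elements. A subset of $P$ is {\em connected} if it induces a connected subgraph of $G(P)$. It is {\em convex} if it contains every element lying between two of its elements. A {\em tube} of a finite poset is a convex connected subset with at least two elements.

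For disjoint subsets $\sigma$ and $\tau$, write $\sigma\to\tau$ if $x\prec y$ for some $x\in\sigma$ and $y\in\tau$. A family of subsets is {\em laminar} if any two members are nested or disjoint, and {\em acyclic} if these arrows form no directed cycle on it. A {\em tubing} is an acyclic laminar family of tubes. When $P$ is finite and connected, with $|P|\ge2$, the tubings that do not contain $P$ itself index the faces of a simple polytope $\A(P)$ of dimension $|P|-2$, the {\em poset associahedron}~\cite{Galashin}.

The order polynomial of a finite poset depends only on its comparability graph~\cite{Stanley}. Nguyen and Sack~\cite{NS} found that the face numbers of $\A(P)$ behave in the same way, although its combinatorial type does not.

\begin{thm}[Nguyen--Sack]\label{thm:NS}
For a finite connected poset $P$, the $f$-vector of $\A(P)$ depends only on $G(P)$.
\end{thm}

A subset $S\subseteq P$ is {\em autonomous} if each element outside $S$ is below all of $S$, above all of $S$, or incomparable with all of $S$. Such a subset is convex. To {\em flip} $S$ is to reverse the order inside $S$. Nguyen and Sack proved that flips preserve the $f$-vector, and then applied the following result~\cite[Theorem~1]{DPW}, which goes back to the work of Gallai~\cite{Gallai}.

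\begin{thm}[Dreesen--Poguntke--Winkler]\label{thm:DPW}
Two partial orders on the same finite set with the same comparability graph are connected by a sequence of flips of autonomous subsets.
\end{thm}

We are concerned with the periodic counterparts of these objects.

\begin{defi}\label{def:affine}
An {\bf affine poset of order $n\ge1$} is a poset $P$ with an automorphism $\varphi$, called the {\bf shift}, that has $n$ orbits and satisfies
\begin{itemize}
\item $x\prec\varphi(x)$ for all $x\in P$;
\item for all $x,y\in P$ there is a $k\ge0$ with $x\preceq\varphi^k(y)$.
\end{itemize}
A {\bf tube} of $P$ is a convex connected subset with at least two elements that meets each orbit at most once. A {\bf tubing} $T$ of $P$ is a $\varphi$-invariant acyclic laminar family of tubes. We write $\|T\|$ for the number of orbits of tubes in $T$.
\end{defi}

Numbering the elements by $\Z$ so that $\varphi(i)=i+n$ gives the definition in~\cite{Galashin}. The sets $\varphi^k(S)$, $k\in\Z$, will be called the {\em translates} of $S$.

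\begin{thm}[Galashin]\label{thm:Galashin}
For an affine poset $P$ of order $n$, there is a simple polytope $\C(P)$ of dimension $n-1$ whose nonempty faces correspond to the tubings of $P$, ordered by reverse inclusion. The face of $T$ has codimension $\|T\|$.
\end{thm}

The polytope $\C(P)$ is the {\em affine poset cyclohedron}. Call a nonempty subset $S$ of an affine poset {\em admissible} if it is autonomous and meets each orbit at most once. The {\em flip} of $S$ reverses the order inside all translates of $S$ at once.

In the last of their open questions, Nguyen and Sack~\cite{NS} remark that their bijection extends to these flips, and ask whether Theorem~\ref{thm:DPW}, and hence Theorem~\ref{thm:NS}, holds for affine posets. The difficulty is that two affine orders can disagree on an infinite connected set of pairs, whereas only small subsets may be flipped. Our main results answer both parts of the question affirmatively.

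\begin{thm}\label{thm:flips}
Two affine posets with the same ground set, the same shift and the same comparability graph are connected by finitely many flips of admissible subsets.
\end{thm}

\begin{thm}\label{thm:main}
Let $P$ and $P'$ be affine posets. If some graph isomorphism $G(P)\to G(P')$ commutes with the shifts, then $\C(P)$ and $\C(P')$ have the same $f$-vector.
\end{thm}

The condition on the shifts cannot be dropped, even for affine posets of the same order (see Remark~\ref{rem:shift}).

The comparability graph also gives information about positivity. If a simple $d$-polytope has $f_i$ faces of dimension $i$, then its $h$-polynomial has a unique expansion
\[
h(t)=\sum_{i=0}^d f_i\,(t-1)^i=\sum_{k=0}^{\lfloor d/2\rfloor}\gamma_k\,t^k(1+t)^{d-2k}.
\]
The polytope is {\em $\gamma$-positive} if all $\gamma_k\ge0$. It is {\em flag} if any family of pairwise intersecting facets has a common point. In that case the boundary of the dual polytope is a flag simplicial sphere. Gal's conjecture~\cite{Gal} on such spheres was recently proved by Choi~\cite[Theorem~1.2]{Choi}, and we need the following special case.

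\begin{thm}[Choi]\label{thm:Choi}
Every flag simple polytope is $\gamma$-positive.
\end{thm}

If the Hasse diagram of $P$ is a tree, then $\A(P)$ is a graph associahedron~\cite{LA,MPP}, and its $\gamma$-positivity is due to Postnikov, Reiner and Williams~\cite{PRW}. In general $\A(P)$ need not be flag~\cite{Galashin}. Results and conjectures on its $\gamma$-vector are surveyed in~\cite{Nguyen}. We determine exactly which poset associahedra are covered by Theorem~\ref{thm:Choi}. A {\em hole} in a graph is an induced cycle of length at least five.

\begin{thm}\label{thm:flag}
For a finite connected poset $P$, the polytope $\A(P)$ is flag if and only if $G(P)$ has no hole. For an affine poset $P$ such that $G(P)$ has no hole, the polytope $\C(P)$ is flag.
\end{thm}

We do not settle whether $\A(P)$ and $\C(P)$ are always $\gamma$-positive when $G(P)$ has a hole.

{\bf Here is the plan of the paper.} Section~\ref{sec:cons} collects consequences of Theorems~\ref{thm:main} and~\ref{thm:flag}. In Section~\ref{sec:dec} we decompose periodic tubings along an admissible subset. Section~\ref{sec:color} introduces the coloring that proves Theorems~\ref{thm:flips} and~\ref{thm:main}. Theorem~\ref{thm:flag} is proved in Section~\ref{sec:flag}.

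\section{Some consequences of Theorems~\ref{thm:main} and~\ref{thm:flag}}
\label{sec:cons}

For nonempty finite posets $Q_1,\ldots,Q_k$, let $\langle Q_1,\ldots,Q_k\rangle$ be the two-way infinite ordinal sum
\[
\cdots\oplus Q_1\oplus\cdots\oplus Q_k\oplus Q_1\oplus\cdots\oplus Q_k\oplus\cdots,
\]
with the shift that moves each summand up by $k$ places. Elements of different summands are always comparable, so Theorem~\ref{thm:main} gives the following symmetry.

\begin{cor}
The $f$-, $h$- and $\gamma$-vectors of $\C(\langle Q_1,\ldots,Q_k\rangle)$ depend only on the multiset of isomorphism types of $G(Q_1),\ldots,G(Q_k)$.
\end{cor}

\begin{remark}\label{rem:shift}
Let $k\ge2$ and let $Q_i$ be an antichain of size $a_i$. A tube consists of nonempty subsets of two different summands, together with all summands between them. The two extreme summands are at most $k$ places apart. If they are exactly $k$ places apart, then the two subsets must lie in disjoint sets of orbits. In all cases the translates of the tube form a tubing. Hence the number of facets is
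\[
\sum_{i\ne j}(2^{a_i}-1)(2^{a_j}-1)+\sum_i\bigl(3^{a_i}-2^{a_i+1}+1\bigr),
\]
where the first sum is over ordered pairs.

The sizes $(1,1,1,2)$ and $(1,2,2)$ give affine posets of order $5$ whose cyclohedra have $26$ and $34$ facets, respectively. Their comparability graphs are isomorphic, since each is the complement of a graph consisting of infinitely many isolated edges and infinitely many isolated vertices. Thus the abstract graph and the order together do not determine the $f$-vector.
\end{remark}

We turn to $\gamma$-positivity. Recall that an {\em interval order} is a poset with no induced subposet isomorphic to the disjoint union of two $2$-element chains.

\begin{thm}\label{thm:gamma}
Let $P$ be a finite connected poset {\rm(}resp., an affine poset{\rm)} such that $G(P)$ has no hole. Then $\A(P)$ {\rm(}resp., $\C(P)${\rm)} is $\gamma$-positive. In particular, this holds if
\begin{itemize}
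\item $P$ has order dimension at most two;
\item $P$ has width at most two;
\item $P$ is an interval order.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:flag} and~\ref{thm:Choi}.

Two consecutive steps of a hole cannot both go up or both go down, because transitivity would give a chord. So a hole is a {\em crown}: it consists of elements $a_i,b_i$ for $i\in\Z/m\Z$, where $m\ge3$, whose only strict relations are
\begin{equation}\label{eq:crown}
a_i\prec b_i\quad\text{and}\quad a_i\prec b_{i+1}.
\end{equation}
A crown has order dimension three~\cite{Trotter} and contains an antichain of size $m$. It also contains the mutually incomparable chains $a_1\prec b_1$ and $a_2\prec b_3$. Hence no poset in the three classes contains a crown.
\end{proof}

\begin{remark}
The affine statement in Theorem~\ref{thm:flag} has no converse. Order $\Z/3\Z\times\Z$ by the cover relations
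\[
(i,k)\prec(i,k+1)\quad\text{and}\quad(i,k)\prec(i+1,k+1),
\]
and let $\varphi(i,k)=(i,k+1)$. Two consecutive levels form a hole. However, $\C(P)$ is a polygon with at least six sides, given by the orbits of the tubes $\{(i,0),(i+1,1)\}$ and $\{(i,0),(i+1,1),(i+2,2)\}$. It is therefore flag.
\end{remark}

\section{A decomposition of periodic tubings}
\label{sec:dec}

Throughout this section, $P$ is an affine poset and $S$ is an admissible subset. The translates of $S$, together with the remaining single elements, partition $P$ into autonomous sets. We may therefore replace every translate of $S$ by a copy of a nonempty finite poset $R$, keeping the relations between different parts. The result is an affine poset $P[R]$ in which $R$ is admissible. In particular $P[S]=P$, and the flip of $S$ produces $P[S^{\op}]$, where $S^{\op}$ is the dual of $S$.

Let $P_r=P[R_r]$, where $R_r$ is the chain $c_1\prec\cdots\prec c_r$. A tubing of $P_r$ is {\em separating} if
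\begin{itemize}
\item none of its tubes is contained in a translate of $R_r$;
\item for $1\le i<r$, one of its tubes contains exactly one of $c_i$ and $c_{i+1}$.
\end{itemize}
An {\em $r$-layering} of $S$ is an ordered partition $(M_1,\ldots,M_r)$ of $S$ into nonempty sets such that each $M_1\cup\cdots\cup M_i$ is an order ideal of $S$. Put
\[
F_P(x)=\sum_Tx^{\|T\|},\qquad E_r(x)=\sum_Ux^{\|U\|},\qquad Z(M;x)=\sum_Vx^{|V|}.
\]
Here $T$ ranges over the tubings of $P$, $U$ over the separating tubings of $P_r$, and $V$ over all tubings of the finite poset $M$. The poset $M$ need not be connected, and $V$ may contain $M$ itself if $M$ is a tube. By Theorem~\ref{thm:Galashin}, the polynomial $F_P(x)$ records the $f$-vector of $\C(P)$.

\begin{thm}\label{thm:subst}
We have
\begin{equation}\label{eq:subst}
F_P(x)=\sum_{r=1}^{|S|}E_r(x)\sum_{(M_1,\ldots,M_r)}\ \prod_{i=1}^rZ(M_i;x),
\end{equation}
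where the inner sum is over the $r$-layerings of $S$. Consequently, flipping $S$ does not change $F_P(x)$.
\end{thm}

The last assertion is the one stated without proof in~\cite{NS}. The lower and upper tubes used below, and the idea of reversing the layers, come from the finite argument in that paper.

\subsection{Two lemmas on tubings}

\begin{lem}\label{lem:linear}
A laminar family $T$ of nonempty convex subsets of a finite poset $X$ is acyclic if and only if $X$ has a linear extension in which every member of $T$ is a consecutive segment.
\end{lem}

\begin{proof}
In such a linear extension, $\sigma\to\tau$ forces all of $\sigma$ to precede all of $\tau$. So there is no cycle.

For the converse we use induction on $|X|$. We may assume that $|X|\ge2$ and $X\notin T$. The maximal members of $T$ and the uncovered points partition $X$ into proper convex subsets. Suppose the arrows between these parts form a cycle, and take a shortest one. Since $T$ is acyclic, the cycle passes through an uncovered point, say as $\sigma\to\{y\}\to\tau$. Convexity gives $\sigma\ne\tau$, and transitivity gives $\sigma\to\tau$. This shortens the cycle, a contradiction. Hence the parts can be listed so that all arrows point forward. Now apply the induction hypothesis inside each part.
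\end{proof}

A tube of $P$ is {\em inner} if it is contained in a translate of $S$, and {\em outer} otherwise. Let $\tau$ be an outer tube that meets $S$. We call $\tau\cap S$ its {\em trace}. We call $\tau$ {\em lower} (resp., {\em upper}) if it contains an element strictly below (resp., above) all of $S$.

\begin{lem}\label{lem:outer}
The outer tubes of a tubing $T$ that meet $S$ have the following properties.
\begin{itemize}
\item[(a)] Each is lower or upper, and one that is both contains $S$.
\item[(b)] The trace of a lower tube is an order ideal of $S$, and the trace of an upper tube is an order filter of $S$.
\item[(c)] Any two lower tubes are nested, and so are any two upper tubes.
\item[(d)] A lower tube and an upper tube, neither containing $S$, are disjoint.
\end{itemize}
\end{lem}

\begin{proof}
Such a tube is connected and not contained in $S$. So it has an element outside $S$ that is comparable with an element of $S$. Since $S$ is autonomous, the tube is lower or upper. The rest of (a), and (b), follow from convexity. Two disjoint lower tubes $\sigma,\tau$ would satisfy $\sigma\to\tau\to\sigma$, and likewise for upper tubes. This gives (c). If a lower tube and an upper tube are nested, then the larger one is both lower and upper. Thus (d) follows from (a).
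\end{proof}

The same statements hold at every translate of $S$, and for the chain $R_r$ in $P_r$.

\subsection{The proof of Theorem~\ref{thm:subst}}

An $r$-layering defines an order-preserving surjection $q:P\to P_r$ that commutes with the shifts. It sends $M_i$ to $c_i$ and fixes all elements outside the translates of $S$. By autonomy,
\begin{equation}\label{eq:lift}
y\prec z\iff q(y)\prec q(z)
\end{equation}
whenever $y$ and $z$ do not lie in a common translate of $S$.

We construct a bijection between the tubings $T$ of $P$ and the data consisting of a layering $(M_1,\ldots,M_r)$, a separating tubing $U$ of $P_r$, and a tubing $V_i$ of each $M_i$. It will satisfy
\begin{equation}\label{eq:weight}
\|T\|=\|U\|+|V_1|+\cdots+|V_r|.
\end{equation}

\medskip
\noindent{\bf From a tubing to the data.}
Consider the outer tubes of $T$ that meet $S$ without containing it. By Lemma~\ref{lem:outer}, the traces of the lower ones and the complements in $S$ of the traces of the upper ones form a single chain of order ideals. List its distinct members as $I_1\subsetneq\cdots\subsetneq I_{r-1}$. Set $I_0=\emptyset$, $I_r=S$ and $M_i=I_i\setminus I_{i-1}$.

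A tube of $T$ contained in $S$ is contained in, or disjoint from, each outer tube of $T$. So it lies in a single layer. Let $V_i$ consist of the tubes of $T$ contained in $M_i$.

By periodicity, every outer tube of $T$ is a union of fibers of $q$. Let $U$ be the family of their images. It is laminar and invariant under the shift. Each member is connected, meets each orbit at most once, and is not contained in a translate of $R_r$. Each member meets a translate of $R_r$, if at all, in an initial segment when the tube is lower there, and in a final segment when it is upper there. It remains to check convexity and acyclicity.

Let $u\prec v\prec w$ in $P_r$ with $u,w\in q(\tau)$. There are three cases.

Case 1: All three elements lie in one translate of $R_r$. Since $q(\tau)$ meets it in a segment, $v\in q(\tau)$.

Case 2: The elements $u,v$ lie in one translate and $w$ does not. Then $\tau$ is upper there, so $q(\tau)$ meets this translate in a final segment and $v\in q(\tau)$. The case in which only $v,w$ lie in one translate is dual.

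Case 3: Neither $u,v$ nor $v,w$ lie in one translate. By \eqref{eq:lift}, any preimages of $u,v,w$ form a chain in $P$. Since $\tau$ is convex, $v\in q(\tau)$.

Next suppose that $q(\sigma)\to q(\tau)$, witnessed by $u\prec v$. If $u$ and $v$ are not in one translate of $R_r$, then $\sigma\to\tau$ by \eqref{eq:lift}. Otherwise the disjoint tubes $\sigma,\tau$ meet a common translate of $S$. By Lemma~\ref{lem:outer}, one is lower and the other is upper there. Their images contain disjoint initial and final segments, and $u\prec v$, so $\sigma$ is the lower one. It has an element below the whole translate, and again $\sigma\to\tau$.

Thus $U$ is a tubing. It is separating by the definition of the ideals $I_i$.

\medskip
\noindent{\bf From the data to a tubing.}
Let $T$ consist of the sets $q^{-1}(\upsilon)$ for $\upsilon\in U$, and of all translates of the members of $V_1,\ldots,V_r$. This family is laminar and invariant under the shift. Each $M_i$ is convex in $P$, so the members of $V_i$ are tubes of $P$.

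The set $q^{-1}(\upsilon)$ is convex and meets each orbit at most once. To see that it is connected, note that two elements of $\upsilon$ in one translate of $R_r$ have a common neighbor in $\upsilon$ outside that translate, by Lemma~\ref{lem:outer}(a). So $\upsilon$ stays connected when the edges inside translates are deleted. By \eqref{eq:lift}, each remaining edge lifts to a complete bipartite graph between two fibers. Since $|\upsilon|\ge2$, the set $q^{-1}(\upsilon)$ is connected.

To prove that $T$ is acyclic, take finitely many of its members, and let $X$ be the image of their union under $q$. By Lemma~\ref{lem:linear}, $X$ has a linear extension in which the images of the chosen outer tubes are segments. The same lemma gives a linear extension of each $M_i$ in which the members of $V_i$ are segments. In the linear extension of $X$, replace each translate of $c_i$ by the corresponding translate of the linear extension of $M_i$. Since $q$ preserves order, we get a linear extension of $q^{-1}(X)$ in which all the chosen members are segments. Hence they contain no cycle, and $T$ is a tubing.

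\medskip
The outer tubes of this $T$ are precisely the sets $q^{-1}(\upsilon)$, and $q^{-1}(\upsilon)$ is lower or upper exactly when $\upsilon$ is. Since $U$ is separating, the ideals $I_i$ obtained from $T$ are precisely the sets $M_1\cup\cdots\cup M_i$. So the two constructions are mutually inverse. They satisfy \eqref{eq:weight}, which proves \eqref{eq:subst}.

Flipping $S$ leaves $P_r$ unchanged. The map $(M_1,\ldots,M_r)\mapsto(M_r,\ldots,M_1)$ sends the layerings of $S$ bijectively to those of $S^{\op}$, and a finite poset has the same tubings as its dual. Hence the right-hand side of \eqref{eq:subst} is unchanged by the flip.\qed

\section{A three-coloring and the proofs of Theorems~\ref{thm:flips} and~\ref{thm:main}}
\label{sec:color}

Let $\prec$ and $\prec'$ be two affine orders on a set $P$, with the same shift $\varphi$ and the same comparability graph. We color each pair of distinct elements of $P$ by
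\begin{itemize}
\item $N$, if the two elements are not comparable;
\item $A$, if they are comparable and the two orders agree on them;
\item $D$, if they are comparable and the two orders disagree on them.
\end{itemize}
Each color is regarded as a graph with vertex set $P$. By Definition~\ref{def:affine}, for fixed $x,y\in P$ and all sufficiently large $k$,
\begin{equation}\label{eq:far}
\varphi^{-k}(y)\prec x\prec\varphi^k(y),
\end{equation}
and the same holds for $\prec'$. Since there are finitely many orbits, every vertex has finite degree in $N$ and in $D$. For the same reason, all intervals of either order are finite.

\subsection{Properties of the coloring}

A triangle is {\em rainbow} if its edges have three different colors.

\begin{lem}\label{lem:color}
There is no rainbow triangle. Moreover, each of the graphs $N$ and $D$ is either connected, or has all of its components admissible for both orders.
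\end{lem}

\begin{proof}
Let $xy$ have color $D$, say $x\prec y$ and $y\prec'x$. Let $z$ be a third element such that neither $zx$ nor $zy$ has color $D$. Then
\[
z\prec x\ \Longrightarrow\ z\prec y\ \Longrightarrow\ z\prec'y\ \Longrightarrow\ z\prec'x\ \Longrightarrow\ z\prec x.
\]
Dually, $x\prec z$ if and only if $y\prec z$. So $z$ is related to $x$ and to $y$ in the same way, in both orders. This excludes rainbow triangles, and shows that every component of $D$ is autonomous.

If $xy$ has color $N$ and $z$ is comparable with both $x$ and $y$, then in either order $z$ is below both or above both. So every component of $N$ is autonomous as well.

Let $K$ be a component of $N$ or of $D$ that meets some orbit twice. The shift permutes the components, so $\varphi^m(K)=K$ for some $m\ge1$. Since $K$ is convex, \eqref{eq:far} gives $K=P$.
\end{proof}

Gallai~\cite{Gallai} showed that in a three-coloring of a finite complete graph without rainbow triangles, at least one color is disconnected. The following lemma takes the place of that fact in our infinite graph.

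\begin{lem}\label{lem:key}
The graphs $N$ and $D$ are not both connected.
\end{lem}

\begin{proof}
Suppose they are. Fix $z\in P$, and let $N(z)$ and $D(z)$ be its sets of neighbors in the two graphs. The set
\[
B=\{z\}\cup N(z)\cup D(z)
\]
is finite, and every $y\notin B$ is joined to $z$ in color $A$. As there is no rainbow triangle, every $y\notin B$ satisfies
\begin{equation}\label{eq:forbid}
uy\notin N\ \text{ for } u\in D(z),\qquad wy\notin D\ \text{ for } w\in N(z).
\end{equation}

The graph $D$ is infinite and connected, with finite degrees. Deleting $B$ therefore leaves finitely many components, and one of them, say $K$, is infinite. Some edge of $D$ joins $K$ to a vertex $u\in B$. We have $u\ne z$, and $u\notin N(z)$ by \eqref{eq:forbid}, so $u\in D(z)$. In the same way, deleting $B$ from $N$ leaves an infinite component $K'$, which is joined by an edge of $N$ to some $w\in N(z)$.

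The triangle $zuw$ is not rainbow, so there are two cases.

Case 1: The pair $uw$ has color $N$. Suppose that $wy_1\in N$, $y_1y_2\in D$ and $y_2\notin B$. Then $wy_2\notin A$, because the triangle $wy_1y_2$ is not rainbow. Also $wy_2\notin D$ by \eqref{eq:forbid}. So $wy_2\in N$. Starting from $y_1=u$ and moving along edges of $D$, we find that $w$ is joined in color $N$ to every vertex of $K$. This is impossible, since $w$ has finite degree in $N$.

Case 2: The pair $uw$ has color $D$. The same argument, with $N$ and $D$ interchanged, shows that $u$ is joined in color $D$ to every vertex of $K'$. This is impossible as well.
\end{proof}

\subsection{Connecting the two orders}

We can now construct the required flips.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:flips}.}
Suppose first that $K$ is admissible for $\prec$. By Theorem~\ref{thm:DPW}, the restriction of $\prec$ to $K$ can be changed into the restriction of $\prec'$ by flips of autonomous subsets of $K$. Such a subset is admissible in $P$, and its flip changes only pairs lying inside a translate of $K$. In particular, $K$ remains admissible. Thus finitely many flips make the orders agree inside all translates of $K$, without changing any other pair. We call this {\em correcting $K$}.

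By Lemma~\ref{lem:key}, one of the following cases occurs.

Case 1: The graph $D$ is disconnected. Its components are admissible by Lemma~\ref{lem:color}, and they fall into finitely many orbits. Correct one component from each orbit; each correction leaves the other components admissible. Every pair on which the orders disagreed lies in one of these components, so the orders now coincide.

Case 2: The graph $N$ is disconnected. Call its components {\em blocks}. They are admissible, and elements of different blocks are comparable. So each of the two orders is an ordinal sum of the blocks. After correcting one block from each orbit, we may assume that the orders agree inside every block.

Call a pair of blocks an {\em inversion} if the two orders list it differently. Since $D$ has finite degrees, there are finitely many orbits of inversions, and we use induction on their number. If there are none, the orders coincide.

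Otherwise, since only finitely many blocks lie between two given blocks, there is an inversion $K\prec L$ in which $K$ and $L$ are consecutive for $\prec$. Both orders list the translates of $K$ in the same way, so $L$ is not a translate of $K$. Hence $K\cup L$ meets each orbit at most once. It is also autonomous for $\prec$, because $K$ and $L$ are consecutive. Flip $K\cup L$, then $K$, and then $L$. The net effect is to interchange $\varphi^j(K)$ and $\varphi^j(L)$ for every $j\in\Z$, leaving all other relations unchanged. This removes one orbit of inversions and creates none.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Transport the order of $P'$ to $P$ along the given isomorphism. We obtain two affine orders with the same shift and the same comparability graph. By Theorem~\ref{thm:flips} they are connected by finitely many flips, and by Theorem~\ref{thm:subst} each flip preserves the $f$-vector.\qed

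\section{Holes and the proof of Theorem~\ref{thm:flag}}
\label{sec:flag}

The facets of $\A(P)$ correspond to tubes other than $P$, and the facets of $\C(P)$ correspond to orbits of tubes. In both cases, a family of facets has a common point exactly when its tubes form a tubing. Theorem~\ref{thm:flag} is the combination of the next two lemmas.

\begin{lem}
If $P$ is a finite connected poset and $G(P)$ has a hole, then $\A(P)$ is not flag.
\end{lem}

\begin{proof}
Write the hole as a crown \eqref{eq:crown}, and consider the tubes $\tau_i=[a_i,b_i]$. If $x\in\tau_i$, $y\in\tau_j$ and $x\preceq y$, then $a_i\preceq b_j$, so $j\in\{i,i+1\}$. Since $m\ge3$, the tubes are pairwise disjoint, and the arrows between them are exactly
\[
\tau_1\to\tau_2\to\cdots\to\tau_m\to\tau_1.
\]
So any two of them form a tubing, but all of them together do not.
\end{proof}

\begin{lem}
Let $P$ be a finite connected poset {\rm(}resp., an affine poset{\rm)}. If $\A(P)$ {\rm(}resp., $\C(P)${\rm)} is not flag, then $G(P)$ has a hole.
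\end{lem}

\begin{proof}
Take pairwise intersecting facets with no common point, and let $T$ be the family of all their tubes. Any two members of $T$ lie in a common tubing. So $T$ is laminar and has no cycle of length two, but it does have a cycle. Let
\[
\tau_1\to\tau_2\to\cdots\to\tau_k\to\tau_1
\]
be a shortest one. Then $k\ge3$, and we read the indices modulo $k$.

We claim that these tubes are pairwise disjoint. Otherwise some $\tau_j$, maximal among them under inclusion, contains another one. Follow the cycle from $\tau_j$ to the first later tube $\tau_l$ contained in $\tau_j$, so that $l\ne j$. The tube $\tau_{l-1}$ is disjoint from $\tau_j$, and $\tau_{l-1}\to\tau_l$ implies $\tau_{l-1}\to\tau_j$. This closes a shorter cycle, which proves the claim.

Any further arrow between these tubes would also give a shorter cycle. Hence comparable elements of two different tubes lie in some $\tau_i$ and $\tau_{i+1}$, and the smaller element lies in $\tau_i$.

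Consider walks in the subgraph of $G(P)$ induced on $\tau_1\cup\cdots\cup\tau_k$. Give a step the weight $1$ if it goes from some $\tau_i$ to $\tau_{i+1}$, the weight $-1$ if it goes the other way, and the weight $0$ if it stays in one tube. A step of weight $1$ goes up in $P$, and a step of weight $-1$ goes down. The total weight of a closed walk is a multiple of $k$. Since the tubes are connected, some closed walk has total weight $k$.

Let $W$ be a shortest closed walk of nonzero weight. A repeated vertex or a chord would split $W$ into two shorter closed walks whose weights add up to that of $W$. So $W$ is an induced cycle. Its weight has absolute value at least $k\ge3$, so at least three of its steps go in the same direction in $P$. This is impossible for a triangle. In a cycle of length four, two of these steps would be consecutive, and transitivity would give a chord. Therefore $W$ is a hole.
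\end{proof}

\end{document}
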